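\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step}~#1.\enspace}
\newcommand{\example}[1]{\par\medskip\noindent\textbf{Example #1}\enspace}

\title{Reflected backward stochastic differential equations in non-convex domains of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness for backward stochastic differential equations normally reflected in non-convex compact subsets of $\R^d$ of positive reach, for every $d$ and every terminal value. With zero driver, the problem is well posed, with uniformly continuous dependence on the terminal value, if and only if the set has convex geometry in the sense of Kendall. Lipschitz drivers are allowed when the intrinsic metric is CAT$(0)$, or CAT$(\kappa)$ with radius less than $\pi/(2\sqrt\kappa)$. This includes every set whose circumradius is smaller than its reach, and that bound is sharp. The proof uses penalization, a weighted Cauchy estimate, Mazur's lemma and an It\^o inequality for nonsmooth geodesically convex functions.

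\medskip
\noindent\textbf{Keywords:} reflected BSDE, non-convex domain, positive reach, penalization, convex geometry, CAT$(\kappa)$ space

\noindent\textbf{MSC 2020:} 60H10; 60D05; 53C23.
\end{abstract}

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\PP)$, and let $(\F_t)$ be its augmented filtration. We write $\E_\tau$ for the conditional expectation given $\F_\tau$. Let $D\subset\R^d$ be a compact set, not necessarily convex. The cone of outward normals at $y\in D$ is
\[
N(y)=\{v\in\R^d:\ \text{for some }C,\ \ v\cdot(x-y)\le C|x-y|^2\ \text{ for all }x\in D\}.
\]
Fix $T>0$. We study the reflected backward stochastic differential equation (BSDE)
\begin{equation}\label{R}
\left\{
\begin{aligned}
dY_t&=-f(t,Y_t,Z_t)\,dt+dK_t+Z_t\,dW_t,\qquad Y_t\in D,\quad dK_t\in N(Y_t),\\
Y_T&=\xi ,
\end{aligned}\right.
\end{equation}
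where the terminal value $\xi$ is a $D$-valued $\F_T$-measurable random variable and the driver $f:\Omega\times[0,T]\times D\times\R^{d\times m}\to\R^d$ is progressively measurable.

\begin{defn}\label{def}
A triple $(Y,Z,K)$ is a solution of \eqref{R} if the following hold almost surely.
\begin{itemize}
\item[(i)] $Y$ is continuous, adapted and $D$-valued, and $Z$ is progressively measurable with $\int_0^T|Z_t|^2dt<\infty$.
\item[(ii)] $K$ is continuous, adapted and of finite variation $|K|$, with $K_0=0$.
\item[(iii)] For all $t\in[0,T]$,
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-(K_T-K_t)-\int_t^TZ_s\,dW_s .
\]
\item[(iv)] $dK_t=\nu_t\,d|K|_t$, where $\nu_t\in N(Y_t)$ for $d|K|$-a.e.\ $t$.
\end{itemize}
\end{defn}

Reflected BSDEs with one barrier were introduced by El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EK}, and convex sets in $\R^d$ were treated by Gegout-Petit and Pardoux \cite{GP}. For forward equations, convexity can be replaced by local conditions on the boundary \cite{LS}. For backward equations it cannot. A solution may slide along a concave part of the boundary, where $dK$ is quadratic in $Z$, and uniqueness then depends on the global shape of $D$.

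We know of two general results without convexity. Chassagneux, Nadtochiy and Richou \cite{CNR} treated smooth domains with a weak star-shape property, for data that are either Markovian and H\"older continuous or subject to a smallness condition. Arnaudon, Chassagneux, Nadtochiy and Richou \cite{ACNR} removed these restrictions on the data for simply connected \emph{planar} domains that are locally $C^2$-diffeomorphic to convex sets. They view $Y$ as a martingale with drift in a manifold with boundary and use geodesically convex functions. To our knowledge, well-posedness for arbitrary terminal values in non-convex domains of dimension $d\ge3$ has remained open.

The analogous question without reflection is the construction of a manifold-valued martingale with a given limit. It was studied by Kendall \cite{K90}, Picard \cite{Pi}, Darling \cite{Da} and Arnaudon \cite{Ar}, by Blache \cite{Bl} with a driver, and by Sturm \cite{St} in metric spaces of nonpositive curvature. We borrow from these works the notions of convex and $p$-convex geometry, which ask for a convex function on $D\times D$ that vanishes exactly on the diagonal. The link between such functions and well-posedness is due to Kendall \cite{K90,K92}.

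The aim of this paper is to solve \eqref{R} in any dimension, assuming no regularity of $D$ beyond positive reach. For $f=0$ we show that convex geometry is necessary and sufficient for well-posedness. For Lipschitz drivers we prove well-posedness under a quantitative form of this condition, which we derive from an upper curvature bound.

Our approach adapts the scheme that Li, Li and Zhang \cite{LLZ}, building on \cite{BZ}, used for SPDEs with fully local monotone coefficients reflected in a ball. One penalizes the constraint, bounds the variation of the penalty, proves a Cauchy property with an exponential weight, and identifies the weak limit of the reflection terms by Mazur's lemma. It is relevant here because the normal cone of a set of reach $r$ is itself fully locally monotone:
\begin{equation}\label{mono}
(k-k')\cdot(y-y')\ge-\frac{|k|+|k'|}{2r}\,|y-y'|^2,\qquad k\in N(y),\ k'\in N(y').
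\end{equation}
In a forward equation the resulting weight only has to be finite. In a backward equation it has to be integrable, and here it is of the form $\exp(C\int|Z|^2dt)$. This is the source of the smallness condition in \cite{CNR}. Adding a convex function $\Psi(Y,Y')$ to a small multiple of $|Y-Y'|^p$ makes the constant in the exponent as small as we wish; a similar use of convex geometry appears in \cite{Bl,ACNR}. The main difficulty is then that $\Psi$ is not smooth, and that for $d\ge3$ the solution may diffuse along saddle-shaped or singular parts of the boundary. We resolve it by penalizing $\Psi$ as well. The \emph{Euclidean} Moreau envelope of a geodesically convex function turns out to be almost convex at the points of the set, and almost nondecreasing in the normal directions (Lemma \ref{convex}).

The results cover all simply connected planar sets of positive reach, all simply connected smooth domains in $\R^d$ with at most one concave principal direction at each boundary point, and all sets whose circumradius is smaller than their reach. They do not decide whether solutions always exist when convex geometry fails, so they do not contain the Markovian results of \cite{CNR}.

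Section 2 states the assumptions. Section 3 solves the penalized equation on short time intervals. Section 4 contains the main theorem and its converse, and Section 5 the applications. Three auxiliary lemmas are proved in the Appendix.

Conventions on constants. The letter $C$ stands for a positive constant that may differ between occurrences. Matrices carry the Hilbert--Schmidt norm.

\section{Framework}

A compact set $E$ in a Euclidean space has \emph{reach at least $r$} if every $x$ with $\dist(x,E)<r$ has a unique nearest point $\pi(x)\in E$. Let $d_E$ be the infimum of the lengths of paths in $E$ between two points. A \emph{geodesic} is a shortest path $\gamma:[0,1]\to E$ of constant speed. We call $\psi:E\to\R$ \emph{convex} if
\[
2\psi(\gamma(1/2))\le\psi(\gamma(0))+\psi(\gamma(1))
\]
for every geodesic with $|\gamma(0)-\gamma(1)|<r$. We use these notions for $E=D$ and $E=D\times D$. If $D$ has reach at least $r$, so does $D\times D$, and its projection, normal cones and geodesics are given componentwise.

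We introduce the following conditions, in which $r,L,C_0>0$.

\medskip
\noindent\textbf{(H1)} (Reach) $D$ is compact, connected and has reach at least $r$.

\smallskip
\noindent\textbf{(H2)} (Lipschitz driver) For all $(\omega,t)$, $y,y'$ and $z,z'$,
\[
|f(t,y,0)|\le L,\qquad |f(t,y,z)-f(t,y',z')|\le L(|y-y'|+|z-z'|).
\]

\noindent\textbf{(H3)} (Convex geometry) There is a lower semicontinuous convex function $\Psi:D\times D\to[0,\infty)$ such that $\Psi(x,y)\le C_0|x-y|^2$, and $\Psi(x,y)>0$ for $x\ne y$.

\smallskip
\noindent\textbf{(H4)} ($p$-convex geometry) There are $p\ge2$ and a continuous convex function $\Psi$ on $D\times D$ such that $|x-y|^p\le\Psi(x,y)\le C_0|x-y|^p$ and, for all $x,y\in D$ and $v,v'\in\R^d$,
\[
\limsup_{h\downarrow0}\frac{\Psi(\pi(x+hv),\pi(y+hv'))-\Psi(x,y)}h\le C_0|x-y|^{p-1}\Big(|v-v'|+|x-y|\,(|v|+|v'|)\Big).
\]

Condition (H1) is in force throughout. Since $D$ is bounded, (H4) implies (H3) with a different constant. Geometric criteria for (H4) are given in Section 5.

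\section{The existence of solutions to an approximated problem}

We first collect the properties of the projection. The proofs of the next two lemmas are in the Appendix.

\begin{lem}\label{geo}
Let $E$ be compact with reach at least $r$.
\begin{enumerate}
\item[(i)] For $\delta<r$, the map $\pi$ is Lipschitz on $\{\dist(\cdot,E)\le\delta\}$ with constant $r/(r-\delta)$. On this set, $x-\pi(x)\in N(\pi(x))$ and $\nabla\dist(x,E)^2=2(x-\pi(x))$.
\item[(ii)] $N(y)$ is a closed convex cone, and $v\cdot(x-y)\le|v||x-y|^2/(2r)$ for $v\in N(y)$ and $x\in E$.
\item[(iii)] If $x,y\in E$ and $|x-y|<2r$, then $d_E(x,y)\le2r\arcsin(|x-y|/2r)$.
\item[(iv)] A geodesic $\gamma$ of length $\ell$ is $C^{1,1}$, with $\gamma''\in N(\gamma)$ and $|\gamma''|\le\ell^2/r$ a.e. Two points at Euclidean distance less than $r$ are joined by a unique geodesic.
\end{enumerate}
\end{lem}

Part (ii) gives \eqref{mono}. By (iii) and (H1), $d_D$ is comparable to the Euclidean distance.

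\begin{lem}\label{ito}
Let $Y$ be a continuous process with values in a compact set $S$, with $dY=b\,dt+Z\,dW$ and $\E\int_0^T(|b|+|Z|^2)dt<\infty$. Let $\varphi$ be $C^{1,1}$ near $S$, and let $q$ be a bounded Borel function such that
\[
\liminf_{v\to0}\frac{\varphi(y+v)+\varphi(y-v)-2\varphi(y)}{|v|^2}\ge-q(y),\qquad y\in S .
\]
Then $\varphi(Y_t)-\int_0^t\big(\nabla\varphi(Y_s)\cdot b_s-\frac12q(Y_s)|Z_s|^2\big)ds$ is a submartingale.
\end{lem}

The reflection terms of our approximations will converge only weakly. As in \cite{LLZ}, convex combinations identify the limit.

\begin{lem}\label{mazur}
Let $dY^n=(k^n-F^n)\,dt+Z^n\,dW$ with $k^n\in N(\hat Y^n)$, where $\hat Y^n$ is $D$-valued. Suppose that $Y^n$ and $\hat Y^n$ converge to $Y$ in $L^2(\Omega;C([0,T];\R^d))$, that $Z^n\to Z$ in $L^2(dt\otimes\PP)$, and that $F^n\to F$ in $L^1(dt\otimes\PP)$. Suppose also that $|k^n|\le\kappa^n$, where $\kappa^n\to\kappa$ in $L^1(dt\otimes\PP)$. Then $dY=(k-F)\,dt+Z\,dW$ for a progressively measurable $k$ with $k\in N(Y)$ a.e.
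\end{lem}

\begin{proof}
The sequence $k^n$ is uniformly integrable, so a subsequence converges weakly in $L^1$ to some $k$. By Mazur's lemma, convex combinations of its tails converge to $k$ strongly. Taking the same combinations of the equations gives the equation for $Y$. For $x\in D$, Lemma \ref{geo}(ii) gives
\[
k^n\cdot(x-Y)\le\kappa^n\frac{|x-\hat Y^n|^2}{2r}+\kappa^n|Y-\hat Y^n| .
\]
The right side converges in $L^1$ to $\kappa|x-Y|^2/(2r)$, and the left side is linear in $k^n$. Hence $k\cdot(x-Y)\le\kappa|x-Y|^2/(2r)$ a.e., simultaneously for all $x$ in a countable dense subset of $D$. Thus $k\in N(Y)$ a.e.
\end{proof}

We call data \emph{regular} if they have the form $\xi=g(X^x_T)$ and $f=f(t,X^x_t,y,z)$, where
\[
X^x_t=x+\int_0^t\sigma(s)\,dW_s,\qquad x\in\R^l .
\]
Here $\sigma$ is deterministic, Borel and bounded, $g:\R^l\to D$ is Lipschitz, and $f$ is deterministic, Borel, bounded and Lipschitz in $(x,y,z)\in\R^l\times\R^d\times\R^{d\times m}$ uniformly in $t$. Let $L_1$ be a common bound for $|\sigma|$, $|f|$ and the Lipschitz constant of $f$.

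\begin{thm}\label{local}
For each $\Lambda>0$ there is $h_0=h_0(\Lambda,L_1,r)>0$ with the following property. Let $0\le t_0<t_1\le T$ with $t_1-t_0\le h_0$, and let $g:\R^l\to D$ be $\Lambda$-Lipschitz. Then there is a continuous $u:[t_0,t_1]\times\R^l\to D$, Lipschitz in $x$, with $u(t_1,\cdot)=g$, such that for every $x$ the process $u(t,X_t^x)$ is the first component of a solution of \eqref{R} on $[t_0,t_1]$.
\end{thm}

\begin{proof}
Set $Q=L_1+4L_1^2(\Lambda+1)^2/r$, and let $\Pi_Q$ be the projection onto the closed ball of radius $Q$ about $0$. Let $B$ be a Lipschitz extension to $\R^d$ of $y-\pi(y)$ from $U=\{\dist(\cdot,D)\le r/2\}$, and put $\beta_n=\Pi_Q(nB)$. The penalized equation
\begin{equation}\label{pen}
dY^n_t=\big(\beta_n(Y^n_t)-f(t,X^x_t,Y^n_t,Z^n_t)\big)dt+Z^n_t\,dW_t,\qquad Y^n_{t_1}=g(X^x_{t_1}),
\end{equation}
has Lipschitz coefficients. So it has a unique solution, and $Y^n_t=u^n(t,X^x_t)$ with $u^n$ continuous \cite{EPQ}. For small $h_0$,
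\[
|Y^n_t-g(X^x_t)|\le\Lambda L_1\sqrt{h_0}+(Q+L_1)h_0\le r/4 ,
\]
so $Y^n$ stays in the interior of $U$.

For $y,y'\in U$, write $y-y'=(\pi(y)-\pi(y'))+(B(y)-B(y'))$. By \eqref{mono}, Lemma \ref{geo}(i) and the monotonicity of $\Pi_Q$,
\[
(\beta_n(y)-\beta_n(y'))\cdot(y-y')\ge-\frac{4Q}r|y-y'|^2 .
\]
It\^o's formula then shows that the solutions associated with $x$ and $x'$ differ by at most $e^{Ch_0}(\Lambda^2+Ch_0)^{1/2}|x-x'|$, where $C=C(Q,L_1,r)$. After decreasing $h_0$, the functions $u^n(t,\cdot)$ are $2(\Lambda+1)$-Lipschitz. The conditional variance of $Y^n_{t+h}$ given $\F_t$ is therefore at most $4L_1^2(\Lambda+1)^2h$. Letting $h\to0$ gives $|Z^n|\le2L_1(\Lambda+1)$ a.e., and so
\begin{equation}\label{Q}
|f|+|Z^n|^2/r\le Q .
\end{equation}

Write $\rho=\dist(\cdot,D)$ and $\varphi=(\rho-Q/n)_+^2$. Then $\varphi$ is $C^{1,1}$ in $U$. Let $y\in U\setminus D$ and $e=(y-\pi(y))/\rho(y)$. By Lemma \ref{geo}(ii), $\rho(x)\ge r-|x-\pi(y)-re|$ for all $x$, with equality at $x=y$. Hence Lemma \ref{ito} applies to $\varphi$ with $q=\frac4r(\rho-Q/n)_+$. Where $\rho>Q/n$ we have $\beta_n=Qe$, so by \eqref{Q},
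\[
\nabla\varphi\cdot(\beta_n-f)-\tfrac12q|Z^n|^2\ge2(\rho-Q/n)_+\big(Q-|f|-|Z^n|^2/r\big)\ge0 .
\]
Thus $\varphi(Y^n)$ is a nonnegative submartingale that vanishes at $t_1$. Consequently $\rho(Y^n)\le Q/n$, and the truncation is inactive:
\[
k^n:=\beta_n(Y^n)=n\big(Y^n-\pi(Y^n)\big),\qquad |k^n|\le Q .
\]
Using \eqref{mono} once more,
\[
(Y^n-Y^j)\cdot(k^n-k^j)\ge-\frac{4Q}r|Y^n-Y^j|^2-2Q^2\Big(\frac1n+\frac1j\Big).
\]
It\^o's formula gives $|Y^n_t-Y^j_t|^2+\E_t\int_t^{t_1}|Z^n-Z^j|^2ds\le C(1/n+1/j)$, uniformly in $t$ and $x$. So $u^n$ converges uniformly to some $u$, and Lemma \ref{mazur} with $\hat Y^n=\pi(Y^n)$ completes the proof.
\end{proof}

\section{The existence and the uniqueness of solutions to the reflected problem}

The following is the main result.

\begin{thm}\label{main}
Assume (H1) and one of the following:
\begin{itemize}
\item[(a)] (H3) holds and $f=0$;
\item[(b)] (H2) and (H4) hold.
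\end{itemize}
Then for every $D$-valued $\F_T$-measurable $\xi$, equation \eqref{R} has a unique solution $(Y,Z,K)$. It satisfies $dK=k\,dt$ and, for every stopping time $\tau\le T$,
\begin{equation}\label{bmo}
|k|\le|f(\cdot,Y,Z)|+\frac{|Z|^2}{2r},\qquad \E_\tau\int_\tau^T|Z_t|^2dt\le C .
\end{equation}
Moreover, there is a continuous nondecreasing function $\omega$ with $\omega(0)=0$ such that, if $(\xi',f')$ satisfies the same assumption and $Y'$ is the corresponding solution, then a.s.\ for all $t$,
\begin{equation}\label{stab}
|Y_t-Y'_t|\le\omega\bigg(\E_t\Big[|\xi-\xi'|^2+\Big(\int_t^T|f-f'|(s,Y_s,Z_s)\,ds\Big)^2\Big]\bigg).
\end{equation}
Both $C$ and $\omega$ depend only on $D,\Psi,L,T$.
\end{thm}

\noindent\textit{Proof of Theorem \ref{main}.} Steps 1--3 prove \eqref{bmo} and \eqref{stab} for arbitrary solutions, and they apply equally on subintervals of $[0,T]$. Steps 4 and 5 construct the solution. We write $F_t=f(t,Y_t,Z_t)$. A solution stopped at a stopping time is again a solution, with $Z$, $dK$ and $F$ replaced by zero afterwards.

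\step{1} We show that convex functions of a solution are submartingales up to a drift. The first bound in \eqref{bmo} is the content of the next lemma, which is proved in the Appendix.

\begin{lem}\label{ac}
Every solution satisfies $dK=k\,dt$ with $k\in N(Y)$ and $|k|\le|F|+|Z|^2/(2r)$ a.e.
\end{lem}

\begin{lem}\label{convex}
Let $E$ be compact with reach at least $r$, and let $\psi:E\to[0,\infty)$ be bounded, lower semicontinuous and convex. Let $Y$ be a continuous $E$-valued process with
\[
dY=(k-F)\,dt+Z\,dW,\qquad k\in N(Y),\qquad \E\int_0^T(|k|+|F|+|Z|^2)\,dt<\infty .
\]
Assume either that $F=0$, in which case we set $G=0$, or that there is a continuous function $G$ with $0\le G(y,v)\le C|v|$ and
\[
\limsup_{h\downarrow0}h^{-1}\big(\psi(\pi(y+hv))-\psi(y)\big)\le G(y,v)\qquad\text{for all }y\in E\text{ and all }v .
\]
Then for stopping times $\sigma\le\tau\le T$,
\begin{equation}\label{sub}
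\psi(Y_\sigma)\le\E_\sigma\Big[\psi(Y_\tau)+\int_\sigma^\tau G(Y_t,F_t)\,dt\Big].
\end{equation}
\end{lem}

\begin{proof}
For small $\eps>0$ let
\[
\psi_\eps(x)=\min_{y\in E}\Big\{\psi(y)+\frac{|x-y|^2}{2\eps}\Big\}.
\]
If $\dist(x,E)<\sqrt\eps$, every minimizer lies within $C\sqrt\eps$ of $x$.

\emph{Regularity} (compare \cite{PR}). Let $|v|\le\sqrt\eps$ and suppose that $x\pm v$ lie in this neighbourhood. Let $y_\pm$ be minimizers for $x\pm v$, and let $\gamma$ be the geodesic from $y_-$ to $y_+$. Put
\[
a=\tfrac12(y_+-y_-),\qquad \bar y=\tfrac12(y_++y_-),\qquad y_0=\gamma(1/2).
\]
By Lemma \ref{geo}, $\gamma$ has length at most $3|a|$, $|\gamma''|\le9|a|^2/r$, and
\begin{equation}\label{mid}
\bar y-y_0=\frac12\int_0^1\min(s,1-s)\,\gamma''(s)\,ds .
\end{equation}
Use $y_0$ as a competitor for $\psi_\eps(x)$. The convexity of $\psi$ and the parallelogram identity give
\begin{equation}\label{second}
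\begin{aligned}
\eps\big(\psi_\eps(x+v)+\psi_\eps(x-v)-2\psi_\eps(x)\big)&\ge|v-a|^2+|x-\bar y|^2-|x-y_0|^2\\
&\ge|v-a|^2-2(x-y_0)\cdot(\bar y-y_0).
\end{aligned}
\end{equation}
The left side is at most $|v|^2$, because $\psi_\eps-|\cdot|^2/(2\eps)$ is concave. For small $\eps$, the last product has modulus at most $C\sqrt\eps\,|a|^2\le|a|^2/4$. Hence $|a|\le3|v|$. So the minimizer $Jx$ is unique and locally Lipschitz in $x$, and $\psi_\eps$ is $C^{1,1}$ near $E$ with $\nabla\psi_\eps(x)=(x-Jx)/\eps$.

For $x\in E$, put $q_\eps(x)=|x-Jx|^2/\eps$. Then $q_\eps(x)\le2(\psi(x)-\psi(Jx))$, and $Jx\to x$ as $\eps\to0$. By lower semicontinuity,
\begin{equation}\label{qe}
q_\eps\to0\quad\text{and}\quad\psi_\eps\to\psi\qquad\text{boundedly and pointwise on }E .
\end{equation}
We now prove three inequalities at a point $x\in E$, each with an error of order $q_\eps(x)$.

\emph{Second differences.} Since $x\in E$ and $\gamma''(s)\in N(\gamma(s))$,
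\[
(x-y_0)\cdot\gamma''(s)\le|\gamma''(s)|\Big(\frac{|x-\gamma(s)|^2}{2r}+|\gamma(s)-y_0|\Big).
\]
As $v\to0$, the curve $\gamma$ shrinks to $Jx$, and $|\gamma''|\le C|v|^2$. So \eqref{mid} and \eqref{second} give
\begin{equation}\label{i1}
\liminf_{v\to0}\frac{\psi_\eps(x+v)+\psi_\eps(x-v)-2\psi_\eps(x)}{|v|^2}\ge-Cq_\eps(x),
\end{equation}
with $C$ depending only on $r$.

\emph{Normal directions.} Since $Jx\in E$, Lemma \ref{geo}(ii) gives
\begin{equation}\label{i2}
\nabla\psi_\eps(x)\cdot k\ge-\frac{|k|}{2r}\,q_\eps(x),\qquad k\in N(x).
\end{equation}

\emph{The drift.} This is needed only when $F\ne0$. Let $y=Jx$, $y_h=\pi(y+hv)$ and $n_h=y+hv-y_h$. Then $n_h\in N(y_h)$, $|n_h|\le h|v|$ and $|y_h-y|\le2h|v|$. The minimality of $y$ and Lemma \ref{geo}(ii) give, respectively,
\[
\nabla\psi_\eps(x)\cdot(y_h-y)\le\psi(y_h)-\psi(y)+O(h^2),\qquad
\nabla\psi_\eps(x)\cdot n_h\le\frac{h|v|}{2r}\,q_\eps(x)+O(h^2).
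\]
Add these, divide by $h$ and let $h\downarrow0$:
\begin{equation}\label{i3}
\nabla\psi_\eps(x)\cdot v\le G(Jx,v)+\frac{|v|}{2r}\,q_\eps(x).
\end{equation}

By Lemma \ref{ito} and \eqref{i1}--\eqref{i3},
\[
\psi_\eps(Y_\sigma)\le\E_\sigma\Big[\psi_\eps(Y_\tau)+\int_\sigma^\tau\Big(G(JY,F)+Cq_\eps(Y)\big(|k|+|F|+|Z|^2\big)\Big)dt\Big].
\]
Now \eqref{qe} and dominated convergence give \eqref{sub}.
\end{proof}

\step{2} We prove the second bound in \eqref{bmo}. By stopping and monotone convergence we may assume that $\int_0^T|Z|^2dt$ is bounded. Define
\[
\sigma_0=\tau,\qquad\sigma_{j+1}=\inf\{t\ge\sigma_j:|Y_t-Y_{\sigma_j}|\ge r/2\}\wedge T,\qquad n_*=\#\{j\ge1:\sigma_j<T\}.
\]
On $[\sigma_j,\sigma_{j+1}]$, Lemmas \ref{geo}(ii) and \ref{ac} give
\[
2(Y-Y_{\sigma_j})\cdot k\ge-\frac r4|k|\ge-\frac r4|F|-\frac18|Z|^2 .
\]
Apply It\^o's formula to $|Y-Y_{\sigma_j}|^2$ on each of these intervals and sum over $j$. This yields
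\begin{equation}\label{z1}
\E_\tau\int_\tau^T|Z|^2dt\le C\Big(1+\E_\tau n_*+\E_\tau\int_\tau^T|F|\,dt\Big).
\end{equation}

Let $c>0$ be a lower bound for $\Psi$ on $\{|x-y|\ge r/4\}$. Choose finitely many points $y_i\in D$ such that every $x\in D$ has some $y_i$ with $|x-y_i|\le r/4$ and $\Psi(x,y_i)\le c/2$. By Lemma \ref{convex}, for a suitable $C$, each process
\[
S^i_t=\Psi(Y_t,y_i)+C\int_0^t|F|\,ds
\]
satisfies the submartingale inequality between stopping times. Let $S=\sum_iS^i$. If $y_i$ is the point associated with $Y_{\sigma_j}$, then $\Psi(Y_{\sigma_{j+1}},y_i)\ge c$ on $\{\sigma_{j+1}<T\}$. The other summands have nonnegative conditional increments, so
\[
\E_{\sigma_j}[S_{\sigma_{j+1}}-S_{\sigma_j}]\ge c\,\PP(\sigma_{j+1}<T\mid\F_{\sigma_j})-\frac c2\,1_{\{\sigma_j<T\}} .
\]
Summing over $j<J$ and letting $J\to\infty$ gives $\E_\tau n_*\le C(1+\E_\tau\int_\tau^T|F|dt)$. Insert this in \eqref{z1}. Since $|F|\le L(1+|Z|)$, Young's inequality proves \eqref{bmo}.

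We shall combine \eqref{bmo} with the energy inequalities \cite{Ka}. If $A$ is continuous, adapted and increasing, and $\E_\tau[A_T-A_\tau]\le c$ for all $\tau$, then
\begin{equation}\label{energy}
\E_\tau(A_T-A_\tau)^j\le j!\,c^j\quad(j\ge1),\qquad\text{and}\qquad \E_\tau e^{A_T-A_\tau}\le2\quad\text{if }c\le1/2 .
\end{equation}

\step{3} We prove \eqref{stab} and uniqueness. In case (a), Lemma \ref{convex} on $D\times D$ gives
\[
\Psi(Y_t,Y'_t)\le C_0\,\E_t|\xi-\xi'|^2 .
\]
Since $\Psi$ is bounded below by a positive constant on each set $\{|x-y|\ge\eta\}$, \eqref{stab} follows.

In case (b), write
\[
\delta=|Y-Y'|,\qquad\zeta=|Z-Z'|,\qquad e=|f-f'|(\cdot,Y,Z),\qquad\alpha=1+|Z|^2+|Z'|^2 .
\]
Then $|F-F'|\le e+L\delta+L\zeta$. By Lemma \ref{convex} and (H4),
\[
\Psi(Y_t,Y'_t)+C\int_0^t\big(\delta^{p-1}(e+\zeta)+\delta^p\sqrt\alpha\,\big)ds
\]
is a continuous submartingale. By It\^o's formula, \eqref{mono} and Lemma \ref{ac}, the drift of $\delta^p$ is at least
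\[
\delta^{p-2}\zeta^2-C\delta^{p-1}(e+\zeta)-C\alpha\delta^p .
\]
For $\theta\in(0,1]$ put $\Theta=\Psi(Y,Y')+\theta\delta^p$. We use
\[
C\delta^{p-1}\zeta\le\theta\delta^{p-2}\zeta^2+C^2\delta^p/\theta,\qquad\sqrt\alpha\le\theta\alpha+1/\theta,\qquad\delta^p\le\Theta ,
\]
and the boundedness of $\delta$. They show that
\[
\Theta_t+C_1\int_0^t\big(e+(\theta\alpha+\theta^{-1})\Theta\big)ds
\]
is a continuous submartingale, with $C_1$ \emph{independent of $\theta$}. Introduce the weight
\[
\Gamma_s=\exp\Big(C_1\int_t^s(\theta\alpha+\theta^{-1})\,ds'\Big),\qquad s\ge t .
\]
By \eqref{bmo} and \eqref{energy}, we can fix $\theta$, depending only on $D,\Psi,L,T$, so that $\E_t\Gamma_T^2\le C$. Integration by parts shows that $\Gamma_s\Theta_s+C_1\int_t^s\Gamma e\,ds'$ is a local submartingale, and it is dominated by an integrable variable. Therefore
\[
|Y_t-Y_t'|^p\le\Theta_t\le\E_t\Big[\Gamma_T\Big(\Theta_T+C_1\int_t^Te\,ds\Big)\Big]\le C\bigg(\E_t\Big[|\xi-\xi'|^2+\Big(\int_t^Te\,ds\Big)^2\Big]\bigg)^{1/2}.
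\]
This is \eqref{stab}. In both cases, equal data give $Y=Y'$. The uniqueness of the semimartingale decomposition then gives $Z=Z'$ and $K=K'$.

\step{4} We construct the solution for regular data. Suppose that a function $u$ with the properties in Theorem \ref{local} has been constructed on $[t_0,T]$, and write $Y^x_t=u(t,X^x_t)$. We claim that the Lipschitz constant of $u(t_0,\cdot)$ is at most some $\Lambda_*$ that depends on the data but not on $t_0$. Once this is shown, finitely many applications of Theorem \ref{local}, with step $h_0(\Lambda_*,L_1,r)$, extend $u$ to $[0,T]$. All bounds below are uniform in $t_0$ and $x$.

Since $X^{x'}-X^x=x'-x$, the estimate \eqref{stab} and the continuity of $u$ give
\[
|u(t,x)-u(t,x')|\le\omega(C|x-x'|^2).
\]
Let $[s,s']\subset[t_0,T]$ have length at most $h$. Compare $Y^x$ on this interval with a constant $y\in D$, which solves the equation with zero driver. By \eqref{stab},
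\[
|Y^x_t-y|\le\omega\big(\E_t|Y^x_{s'}-y|^2+L_1^2h^2\big),\qquad t\in[s,s'] .
\]
By continuity this holds a.s.\ for all $t$ and $y$ at once, so we may take $y=u(s',X^x_t)$. It follows that $|Y^x_t-u(s',X^x_t)|$ is bounded by a deterministic quantity tending to $0$ with $h$. Hence, uniformly over stopping times $\tau$ with values in $[s,s']$,
\[
\E_\tau\sup_{t\in[\tau,s']}|Y^x_t-Y^x_\tau|^2\le\eta(h),\qquad\text{where }\eta(h)\to0\text{ as }h\to0 .
\]
Apply It\^o's formula to $|Y^x-Y^x_\tau|^2$, and use the Cauchy--Schwarz inequality, \eqref{bmo} and \eqref{energy}:
\begin{equation}\label{slice}
\E_\tau\int_\tau^{s'}|Z^x|^2dt\le\eta(h)+2\eta(h)^{1/2}\bigg(\E_\tau\Big(\int_\tau^{s'}(|k^x|+L_1)\,dt\Big)^2\bigg)^{1/2}\le C\eta(h)^{1/2}.
\end{equation}

Now let $\alpha=1+|Z^x|^2+|Z^{x'}|^2$. By \eqref{mono} and Lemma \ref{ac}, the drift of $|Y^x-Y^{x'}|^2$ is at least $-C_2\alpha|Y^x-Y^{x'}|^2-C_2|x-x'|^2$. By \eqref{slice} and \eqref{energy}, there is $h>0$ such that on each interval of length $h$ the conditional expectation of $\exp(C_2\int\alpha\,dt)$ is at most $2$. Therefore
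\[
|Y^x_{t_0}-Y^{x'}_{t_0}|^2\le C|x-x'|^2\,\E_{t_0}\exp\Big(C_2\int_{t_0}^T\alpha\,dt\Big)\le C\,2^{1+T/h}|x-x'|^2 .
\]
This proves the claim.

\step{5} We pass to general data. The process $X_t=(W_{t\wedge t_1},\dots,W_{t\wedge t_J})$ has the form used for regular data. Given $\eps>0$, take a Lipschitz path $\gamma:[0,1]\to D$ through a finite $\eps$-net of $D$. Then $|\xi-\gamma(\chi)|\le\eps$ for some $[0,1]$-valued $\F_T$-measurable $\chi$. Approximating $\chi$ by $[0,1]$-valued Lipschitz functions of finitely many values of $W$, we obtain regular terminal values $\xi^j\to\xi$ in $L^2$.

In case (a) we take $f^j=0$. In case (b), let $\mathcal K$ be the set of functions of $(y,z)$ that satisfy the bounds in (H2). It is convex, and compact for locally uniform convergence. Its bounded elements are dense, as one sees by projecting $z$ onto large balls. So the $\mathcal K$-valued process $f$ is a limit in measure of finite sums $\sum_i\chi^i_t\phi_i(y,z)$, with $\phi_i\in\mathcal K$ bounded and $\chi$ a progressively measurable process in a simplex. Approximate $\chi$ by step processes whose values are Lipschitz functions of finitely many past values of $W$, and project these onto the simplex. Extend each $\phi_i$ to a bounded Lipschitz function of $(y,z)\in\R^d\times\R^{d\times m}$. We obtain regular drivers $f^j$ that satisfy (H2) with the same $L$, and
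\[
\E\int_0^T\sup_{y\in D,\,|z|\le R}|f^j-f|^2dt\longrightarrow0\qquad\text{for every }R .
\]

Let $(Y^j,Z^j,k^j)$ be the solutions from Step 4, and let $F^j=f^j(\cdot,Y^j,Z^j)$. For $R\ge1$,
\[
|f^j-f^n|(\cdot,Y^j,Z^j)\le\sup_{y\in D,\,|z|\le R}|f^j-f^n|+\frac{4L}R|Z^j|^2 .
\]
By \eqref{bmo} and \eqref{energy}, the time integral of the left side tends to $0$ in $L^2(\Omega)$ as $j,n\to\infty$. Hence \eqref{stab} and Doob's inequality show that $\sup_t|Y^j_t-Y^n_t|\to0$ in probability. Since $D$ is bounded, $Y^j$ is a Cauchy sequence in $L^2(\Omega;C([0,T];\R^d))$. Next,
\[
\E\int_0^T|Z^j-Z^n|^2dt\le\E|\xi^j-\xi^n|^2+2\,\E\Big[\sup_t|Y^j_t-Y^n_t|\int_0^T\big(|k^j|+|k^n|+|F^j|+|F^n|\big)dt\Big].
\]
The last integral is bounded in $L^2(\Omega)$, so $Z^j$ is a Cauchy sequence in $L^2(dt\otimes\PP)$.

Let $(Y,Z)$ be the limit. Then $F^j\to f(\cdot,Y,Z)$ in $L^1$, and the bounds $\kappa^j=|F^j|+|Z^j|^2/(2r)$ for $|k^j|$ also converge in $L^1$. Lemma \ref{mazur} provides $k$ such that $(Y,Z,\int_0^\cdot k\,dt)$ solves \eqref{R}. The proof of Theorem \ref{main} is complete. \qed

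\medskip
We end this section with the converse of case (a). It rests on solutions that move along a geodesic $\gamma$. Let $M$ be a $[0,1]$-valued martingale with $dM=\mu\,dW$. By Lemma \ref{geo}(iv) and the It\^o--Tanaka and occupation formulas,
\begin{equation}\label{geomart}
d\gamma(M_t)=\tfrac12\gamma''(M_t)|\mu_t|^2dt+\gamma'(M_t)\mu_t\,dW_t ,
\end{equation}
where we use a version of $\gamma''$ that lies in $N(\gamma)$ everywhere. So $\gamma(M)$ solves \eqref{R} with $f=0$.

\begin{prop}\label{converse}
Assume (H1). The following are equivalent.
\begin{itemize}
\item[(i)] For $f=0$, equation \eqref{R} has a unique solution $Y^\xi$ for every $\xi$, and $\xi\mapsto Y^\xi_0$ is uniformly continuous for the $L^2$ distance.
\item[(ii)] Condition (H3) holds.
\end{itemize}
\end{prop}

\begin{proof}
Theorem \ref{main} shows that (ii) implies (i). Assume (i) and define
\[
\Psi_0(x,y)=\inf\big\{\E|\xi-\xi'|^2:\ Y_0^\xi=x,\ Y_0^{\xi'}=y\big\}.
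\]
Constant solutions give $\Psi_0\le|x-y|^2$. By uniform continuity, $\Psi_0$ is bounded below by a positive constant on each set $\{|x-y|\ge\eta\}$.

Let $\gamma$ be a geodesic of $D\times D$, and let $M_t=\PP(W^1_{T/2}>0\mid\F_t)$. By \eqref{geomart}, $\gamma(M)$ is a pair of solutions on $[0,T/2]$. It starts at $\gamma(1/2)$ and ends at $\gamma(0)$ or $\gamma(1)$ with equal probability. The equation with $f=0$ is invariant under Brownian scaling. So we may continue on $[T/2,T]$ with rescaled copies of nearly optimal pairs for $\gamma(0)$ and $\gamma(1)$, driven by $W-W_{T/2}$. This shows that $\Psi_0$ is convex.

By Lemma \ref{geo}(iv) and compactness, the midpoint of two points at Euclidean distance less than $r$ depends continuously on them. Hence the lower semicontinuous envelope of $\Psi_0$ is also convex, and it satisfies (H3).
\end{proof}

\section{Applications}

We first deduce (H4) from a curvature bound; see \cite{BH} for CAT$(\kappa)$ spaces. The function used below is a variant of Kendall's function on a small hemisphere \cite{K91}, which Yokota \cite{Yo} extended to CAT$(1)$ spaces. We give a direct proof of its convexity.

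\begin{prop}\label{cat}
Assume (H1). Suppose that $(D,d_D)$ is CAT$(\kappa)$ for some $\kappa>0$, and that $R:=\max_{x\in D}d_D(o,x)<\pi/(2\sqrt\kappa)$ for some $o\in D$. Then (H4) holds. In particular, (H4) holds if $(D,d_D)$ is CAT$(0)$.
\end{prop}

\begin{proof}
A CAT$(0)$ space is CAT$(\kappa)$ for every $\kappa>0$, so the last statement follows from the first. By scaling, let $\kappa=1$. Put $c=\frac12\cos R$ and
\[
s(x,y)=2\sin\frac{d_D(x,y)}2,\qquad w(x)=\cos d_D(o,x)-c\in[c,1],\qquad\vartheta(x,y)=\frac{s(x,y)}{\sqrt{w(x)w(y)}} .
\]
The function $\vartheta$ is continuous and comparable to $|x-y|$. We show that a multiple of $\vartheta^p$ satisfies (H4) for large $p$.

Let $x$ and $y$ be the midpoints of geodesics $[x_-,x_+]$ and $[y_-,y_+]$ of small lengths $2a$ and $2b$. A subscript $\pm$ will denote evaluation at $(x_\pm,y_\pm)$. The quadrilateral $x_-x_+y_+y_-$ has perimeter less than $2\pi$. By Reshetnyak's theorem \cite{Re}, it is the length-preserving image of the boundary of a convex region of the unit sphere $S^2\subset\R^3$ under a nonexpanding map. So there is a spherical quadrilateral $\tilde x_-\tilde x_+\tilde y_+\tilde y_-$ with the same side lengths whose corresponding midpoints satisfy $s(x,y)\le|\tilde x-\tilde y|$. We have $\tilde x_++\tilde x_-=2\tilde x\cos a$, the same relation for $\tilde y$, and
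\[
|\tilde x\cos a-\tilde y\cos b|^2\ge\cos a\cos b\,|\tilde x-\tilde y|^2 .
\]
Hence
\begin{equation}\label{c1}
\sqrt{\cos a\cos b}\;s(x,y)\le\tfrac12(s_++s_-).
\end{equation}
Comparison for the triangle $o\,x_-x_+$ gives $2\cos a\,\cos d_D(o,x)\ge\cos d_D(o,x_+)+\cos d_D(o,x_-)$. Since $w\le1$, this implies
\begin{equation}\label{c2}
w(x)\cos a\ge\tfrac12\big(w(x_+)+w(x_-)\big)\big(1+c(1-\cos a)\big),
\end{equation}
and the same holds for $y$ and $b$. Let $\rho_\pm=\sqrt{w(x_\pm)w(y_\pm)}$ and $t=(\rho_+-\rho_-)/(\rho_++\rho_-)$, so that $|t|\le C(a+b)$. From \eqref{c1}, \eqref{c2} and the Cauchy--Schwarz inequality,
\[
\vartheta(x,y)\le\big(1-c_1(a^2+b^2)\big)\,\frac{(1+t)\vartheta_++(1-t)\vartheta_-}2 ,
\]
where $c_1>0$ and $C$ depend only on $R$. For $p\ge2$ and $|t|\le1/2$, H\"older's inequality and Taylor's formula bound the last fraction by
\[
\Big(1+\frac{2t^2}{p-1}\Big)\Big(\frac{\vartheta_+^p+\vartheta_-^p}2\Big)^{1/p}.
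\]
For $p$ large, depending only on $R$, we obtain $2\vartheta(x,y)^p\le\vartheta_+^p+\vartheta_-^p$. Along any geodesic of $D\times D$, the function $\vartheta^p$ is thus continuous and locally midpoint convex, hence convex.

Finally, by Lemma \ref{geo}(i), the map $z\mapsto\pi(z+hv)$ multiplies lengths of paths in $D$ by at most $r/(r-h|v|)$. For small $h$ this gives
\[
d_D\big(\pi(x+hv),\pi(y+hv')\big)\le(1+Ch|v|)\,d_D(x,y)+Ch|v-v'| .
\]
The values $w(x)$ and $w(y)$ change by at most $Ch|v|$ and $Ch|v'|$. The last inequality in (H4) follows.
\end{proof}

In the examples, \emph{well posed} means that Theorem \ref{main}(b) applies, for every terminal value and every driver satisfying (H2).

\example{5.1. (Planar sets)}
Let $D\subset\R^2$ satisfy (H1). If $D$ is simply connected, it is CAT$(0)$, as is every closed, rectifiably connected and simply connected planar set \cite{Ri}. So \eqref{R} is well posed. This contains the planar theorem of \cite{ACNR}, for drivers as in (H2), and it needs neither interior points nor local charts.

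Conversely, a set satisfying (H1) in any dimension is a neighbourhood retract. If it is not simply connected, it contains a shortest non-contractible loop, which is simple and locally geodesic. Its two halves have the same endpoints. By \eqref{geomart} with $M_t=\PP(W_T^1>0\mid\F_t)$, they give two different solutions with the same terminal value. Thus in the plane, \eqref{R} is well posed if and only if $D$ is simply connected.

\example{5.2. (Domains with one concave direction)}
Let $D\subset\R^d$ be the closure of a bounded, simply connected, smooth domain. Suppose that at each boundary point at most one principal curvature is negative, with the convention that balls have positive curvatures. By \cite{ABB}, a flat manifold with boundary has nonpositive curvature in the sense of Alexandrov exactly when this condition on the boundary holds. By the Cartan--Hadamard theorem \cite{BH}, $D$ is CAT$(0)$, so \eqref{R} is well posed. There is no restriction on the size of $D$. For instance, $D$ may be a thin, smoothly capped tube around an arbitrarily knotted arc, which is far from star-shaped.

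\example{5.3. (A criterion in terms of the reach)}
Let $D\subset\R^d$ satisfy (H1). By Lemma \ref{geo}(iii), $D$ has extrinsic curvature at most $1/r$ in the sense of \cite{AB}. By the Gauss equation proved there, it has curvature at most $1/r^2$. By Lemma \ref{geo}(iv) and Fenchel's theorem, its closed geodesics have length at least $2\pi r$. Hence $D$ is CAT$(1/r^2)$ \cite[Proposition II.4.16]{BH}. So \eqref{R} is well posed whenever
\begin{equation}\label{radius}
\min_{o\in D}\,\max_{x\in D}\,d_D(o,x)<\frac{\pi r}2 .
\end{equation}

In particular, \emph{\eqref{R} is well posed if $D$ lies in an open Euclidean ball of radius $r$.} To see this, let $a$ be the centre of the ball, $o=\pi(a)$ and $\delta=|a-o|<r$. For $x\in D$, Lemma \ref{geo}(ii) gives
\[
r^2>|x-a|^2\ge\delta^2+(1-\delta/r)|x-o|^2 .
\]
Hence $|x-o|^2<r(r+\delta)<2r^2$, and \eqref{radius} follows from Lemma \ref{geo}(iii).

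\example{5.4. (Sharpness)}
Let $d\ge3$ and $D_\eps=\{x\in\R^d:\ r\le|x|\le r+\eps,\ x_d\ge0\}$, with $\eps\ge0$. This set has reach $r$ and circumradius $r+\eps$. For $\eps=0$, the two sides of \eqref{radius} are equal. The points $\pm re_1$ are joined by infinitely many geodesics, namely the half great circles of the inner hemisphere. By \eqref{geomart}, the equation with $f=0$ and $\xi=re_1\operatorname{sign}W^1_T$ has infinitely many solutions. So neither strict inequality in Example 5.3 can be weakened, and the constants cannot be improved even among closures of open sets.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Lemmas \ref{geo}, \ref{ito} and \ref{ac}.

\medskip
\noindent\textit{Proof of Lemma \ref{geo}.} Parts (i) and (ii) are contained in \cite[Theorem 4.8]{Fe}. That theorem also shows that $N(y)$ is the polar of the tangent cone $\mathcal T(y)$, and that $\dist(y+\eps v,E)=o(\eps)$ for $v\in\mathcal T(y)$. Part (iii) is \cite[Theorem 1]{BLW}.

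Part (iv) is also known, see \cite{Ca}, and we recall the argument. Let $\phi$ be Lipschitz with $\phi(0)=\phi(1)=0$. Comparing $\gamma$ with $\pi(\gamma+\eps\phi)$ and using (i), we get
\[
\ell^2\le\int_0^1\big(1-\dist(\gamma+\eps\phi,E)/r\big)^{-2}|\gamma'+\eps\phi'|^2ds .
\]
Letting $\eps\downarrow0$,
\[
-\int_0^1\gamma'\cdot\phi'\,ds\le\frac{\ell^2}r\int_0^1\dist\big(\phi,\mathcal T(\gamma)\big)ds\le\frac{\ell^2}r\int_0^1|\phi|\,ds .
\]
So $|\gamma''|\le\ell^2/r$. The first inequality, with left side $\int\gamma''\cdot\phi\,ds$, then extends to bounded measurable $\phi$. It gives $\gamma''\cdot v\le0$ for all $v\in\mathcal T(\gamma)$, a.e., that is, $\gamma''\in N(\gamma)$.

If $|x-y|<r$, then $\ell\le\pi r/3$ by (iii). The difference $\phi$ of two geodesics from $x$ to $y$ satisfies, by \eqref{mono} and Wirtinger's inequality,
\[
\int_0^1|\phi'|^2ds=-\int_0^1\phi\cdot\phi''ds\le\frac{\ell^2}{r^2}\int_0^1|\phi|^2ds\le\frac19\int_0^1|\phi'|^2ds .
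\]
Hence $\phi=0$. \qed

\medskip
\noindent\textit{Proof of Lemma \ref{ito}.} After a cutoff, $\nabla\varphi$ is globally Lipschitz. By stopping, we may assume that $\int_0^T(|b|+|Z|^2)dt$ is bounded. We set $b=0$ and $Z=0$ after $T$. Apply It\^o's formula to mollifications of $\varphi$. The second order terms are bounded by $C|Z|^2$, so they have a weak limit point $a$ in $L^1(dt\otimes\PP)$, and
\[
d\varphi(Y_t)=\nabla\varphi(Y_t)\cdot dY_t+a_t\,dt .
\]
It suffices to prove that $a\ge-\frac12q(Y)|Z|^2$ a.e.

Let $R(y,v)=\varphi(y+v)-\varphi(y)-\nabla\varphi(y)\cdot v$, and let $\eta\ge0$ be bounded and progressively measurable. We have
\[
R(Y_t,Y_{t+h}-Y_t)=\int_t^{t+h}\big(\nabla\varphi(Y_s)-\nabla\varphi(Y_t)\big)\cdot dY_s+\int_t^{t+h}a_s\,ds .
\]
The stochastic integral has zero conditional mean, and $Y$ is continuous and bounded. Therefore
\begin{equation}\label{a1}
\lim_{h\downarrow0}\frac1h\,\E\int_0^T\eta_t\,R(Y_t,Y_{t+h}-Y_t)\,dt=\E\int_0^T\eta_ta_t\,dt .
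\end{equation}
Translations are continuous in $L^2$, and $h^{-1}\int_0^T(\int_t^{t+h}|b|\,ds)^2dt\to0$ boundedly. Hence
\[
\lim_{h\downarrow0}\frac1h\,\E\int_0^T\big|Y_{t+h}-Y_t-Z_t(W_{t+h}-W_t)\big|^2dt=0 .
\]
Since $|R(y,v)-R(y,v')|\le C(|v|+|v'|)|v-v'|$, we may replace $Y_{t+h}-Y_t$ by $Z_t(W_{t+h}-W_t)$ in \eqref{a1}. Given $\F_t$, this vector has a symmetric law. So $R(y,v)$ may in turn be replaced by $\frac12(\varphi(y+v)+\varphi(y-v)-2\varphi(y))$, which is at least $-C|v|^2$. Brownian scaling and Fatou's lemma give
\[
\E\int_0^T\eta\,a\,dt\ge-\frac12\,\E\int_0^T\eta\,q(Y)|Z|^2dt .
\]
As $\eta$ is arbitrary, the lemma follows. \qed

\medskip
\noindent\textit{Proof of Lemma \ref{ac}.} The graph of $N$ is closed, so we can choose a predictable version of $\nu$ with $\nu_t\in N(Y_t)$ and $|\nu_t|\le1$ everywhere. Extend $Y$ and $K$ as constants after $T$. Let $\tau_s$ be the inverse of the continuous, strictly increasing process
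\[
A_t=t+|K|_t+\int_0^{t\wedge T}(|F|+|Z|^2)\,ds ,
\]
and let a hat denote composition with $\tau_s$. Then $\hat Y$ is a semimartingale in the filtration $(\F_{\tau_s})$. Its drift $b\,ds$ and the total quadratic variation $c\,ds$ of its martingale part have densities bounded by $1$. By Lemma \ref{geo}(ii),
\[
\hat\nu_s\cdot(\hat Y_{s+h}-\hat Y_s)\le\frac1{2r}|\hat Y_{s+h}-\hat Y_s|^2 .
\]
Multiply by a bounded adapted measurable process $\eta_s\ge0$, take expectations, integrate over a bounded interval of $s$ and divide by $h$. As $h\downarrow0$ we obtain $\E\int\eta\,(\hat\nu\cdot b-c/2r)\,ds\le0$. Hence $\hat\nu\cdot b\le c/(2r)$ a.e. In the original time scale this reads
\[
d|K|_t-\nu_t\cdot F_t\,dt\le\frac{|Z_t|^2}{2r}\,dt ,
\]
which is the assertion. \qed

\end{document}
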